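\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{assumption}[defi]{Assumption}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\Ainf}{$A_\infty$}
\DeclareMathOperator{\ind}{ind}

\title[Equivariant Floer homology via a telescoping sum]
{Equivariant Lagrangian Floer homology via a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
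We give a short proof of Cazassus' theorem that the Floer complex of two
Lagrangians invariant under a compact Lie group $G$ is an \Ainf-module over the
Morse complex of $G$. The module operations come from ordinary continuation
equations, all given by one closed formula containing one generic function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The chains on a $G$-space form a module over the chains on $G$, and this module
determines the equivariant homology of the space. The Floer complex of two
$G$-invariant Lagrangians does not come with such a structure, because the
perturbation that defines it can rarely be chosen invariant. One has to
construct an action up to coherent homotopy.

For $G=\mathbb{Z}/2$, Seidel and Smith \cite{SS} outlined an approach that
couples Floer's equation to Morse theory on $EG$. Hendricks, Lipshitz and Sarkar
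treated finite groups \cite{HLS1} and then Lie groups \cite{HLS2}, by choosing a
homotopy coherent family of Floer data over a simplicial model of $BG$. For Lie
groups they use $\infty$-categories, as do Savelyev \cite{Sav} and Oh and Tanaka
\cite{OT} in their work on coherent actions on Fukaya categories.

Cazassus \cite{Caz} gave the action a more concrete form. He makes the Morse
complex $CM_*(G)$ an \Ainf-algebra by counting trees of flow lines that multiply
at their vertices. He makes $CF(L_0,L_1)$ a module over it by attaching such
trees to a chain of Floer strips joined along seams. This requires coherent
perturbations on the universal trees over all the associahedra, and the
exclusion of figure eight bubbles when seams collide. Equivariant complexes are
then obtained by adapting constructions of Miller Eismeier \cite{ME}. The
Morse-theoretic side is developed further in \cite{CHM,Caz2}.

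We reprove the theorems of \cite{Caz} without trees, seams or
$\infty$-categories.

\subsection{Statement of results}

Coefficients are in $\ff=\ff_2$. Let a compact Lie group $G$ act by
symplectomorphisms on $(M,\omega)$, preserving two Lagrangians $L_0,L_1$, and
suppose that Assumption~\ref{ass:setting} holds. Fix any Morse--Smale pair on
$G$ and any regular Floer datum $F$.

\begin{theo}\label{th:main}\leavevmode
\begin{itemize}
\item[(a)] The differential of $CM_*(G)$ extends to an \Ainf-algebra structure,
quasi-isomorphic to $C_*(G)$ with its Pontryagin product.
\item[(b)] The differential of $CF(L_0,L_1;F)$ extends to a left \Ainf-module
structure over $CM_*(G)$. In homology, the class of a point $g\in G$ acts by
$x\mapsto gx$ followed by continuation from $gF$ to $F$. In particular
$HF(L_0,L_1)$ is a unital $H_*(G)$-module.
\end{itemize}
\end{theo}

\begin{theo}\label{th:four}
These structures give a dga $A_G$, depending only on the augmented \Ainf-algebra
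$CM_*(G)$, and four dg modules over it: the Borel, co-Borel, twisted Borel and
Tate complexes $CF^+_G$, $CF^-_G$, $\widetilde{CF}{}^+_G$, $CF^\infty_G$ of
$(L_0,L_1)$. There is a short exact sequence of dg modules
\[
0\to CF^-_G(L_0,L_1)\to CF^\infty_G(L_0,L_1)\to
\widetilde{CF}{}^+_G(L_0,L_1)\to 0,
\]
and hence a long exact sequence of $H_*(A_G)$-modules.
\end{theo}

\begin{remark}
These are Theorems~1.1 and~1.2 of \cite{Caz}, with added clauses that relate the
structures to the multiplication and to the action. We do not compare our
operations with the tree counts at chain level. As in \cite{Caz}, independence
of choices is not part of the statements.
\end{remark}

\subsection{Informal outline}

Cubical chains on $G$ form a strictly associative algebra, and homotopy transfer
carries this structure to $CM_*(G)$, as noted in \cite[Section~1.3]{Caz}.
Transfer also gives an \Ainf-morphism $CM_*(G)\to C_*(G)$ along which modules
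pull back. So it is enough to let cubes act on the Floer complex, and only
countably many cubes are needed.

Given $g_1,\dots,g_k\in G$ and times $s_1\geq\dots\geq s_k$, put
$h_i=g_1\cdots g_i$ and consider the path of Floer data
\[
s\longmapsto F+\sum_{i=1}^k\beta(s-s_i)\,(h_iF-h_{i-1}F),
\]
where $\beta$ is a cutoff function decreasing from $1$ to $0$. When
$s_i=s_{i+1}$, two terms telescope, and $g_i,g_{i+1}$ are replaced by their
product. When $s_i-s_{i+1}\to\infty$, the path breaks into two paths of the same
kind. If each $g_i$ ranges over a cube, these degenerations and the faces of the
cubes are exactly the terms of the \Ainf-module relation. Coherence is therefore
an identity, and does not have to be arranged.

For transversality we add a translate of one Hamiltonian $K$ next to each $s_i$.
Since $K$ appears several times, the effects of varying it could cancel. We
prevent this by letting $K$ depend on the gap $s_{i-1}-s_i$, declared infinite
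for $i=1$. The first copy is then the only one with an infinite gap, and it can
be varied alone. One generic $K$ makes all the moduli spaces regular, with no
induction on $k$.

Much of this has precedents. The path above is a smoothed version of what one
gets from the seamed strips of \cite{Caz} by translating the pieces until they
match. Spacing out continuation data to produce higher homotopies is the method
of \cite{HLS1,HLS2}, and families of Floer data over cubes appear in
\cite{Hut,AGV}. Perturbations that agree with a concatenation only in the limit
are allowed in \cite[Section~9]{Sei}. Our contribution is the closed formula
\eqref{eq:D} and its one-step transversality argument.

\section{Algebraic constructions}\label{sec:alg}

Complexes are not assumed to be graded. Only Section~\ref{ssec:bar} is needed
for Theorem~\ref{th:main}. The four complexes are those of
\cite[Section~2]{Caz}, after \cite[Appendix~A]{ME}, with $\ff$ regarded as a
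module through an augmentation. We shorten the verifications by working in the
dg category of modules.

\subsection{The Bar construction}\label{ssec:bar}

For a vector space $A$, let $BA=\bigoplus_{n\geq0}A^{\otimes n}$, and call its
pure tensors \emph{words}. A sum involving $w',w''$ or $w',w'',w'''$ runs over
all splittings of the word $w$ into consecutive, possibly empty, subwords.

\begin{defi}
An \emph{\Ainf-algebra} structure on $A$ is a linear map $\mu_A\colon BA\to A$
that vanishes on the empty word and satisfies $\mu_A\circ\partial_B=0$, where
\[
\partial_Bw=\sum(w',\mu_A(w''),w''').
\]
A \emph{left \Ainf-module} is a vector space $N$ with a linear map
$\mu_N\colon BA\otimes N\to N$ that satisfies $\mu_N\circ\partial=0$, where
\[
\partial(w\otimes x)=\partial_Bw\otimes x+\sum w'\otimes\mu_N(w'',x).
\]
An \emph{\Ainf-morphism} from $A$ to a dga $C$ is a linear map $f\colon BA\to C$
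that vanishes on the empty word and satisfies
\begin{equation}\label{eq:morphism}
\partial f(w)+\sum f(w')f(w'')=f(\partial_Bw).
\end{equation}
\end{defi}

The relations imply $\partial_B^2=0$ and $\partial^2=0$. Equation
\eqref{eq:morphism} says that $w\mapsto\sum_{w=w_1\cdots w_k}
(f(w_1),\dots,f(w_k))$ commutes with $\partial_B$. This map also respects
splittings. Hence an \Ainf-module $N$ over $C$ becomes one over $A$, with the
same differential and with operations
\begin{equation}\label{eq:pullback}
(w,x)\longmapsto\sum_{w=w_1\cdots w_k}\mu_N(f(w_1),\dots,f(w_k),x).
\end{equation}

\subsection{The Borel and co-Borel complexes}

Left $A$-modules form a dg category \cite[Section~1]{Sei}. Its morphism spaces
are $\hom(N,N')=\mathrm{Hom}_\ff(BA\otimes N,N')$, and
\[
(\psi\varphi)(w,x)=\sum\psi(w',\varphi(w'',x)),\qquad
d\varphi=\mu_{N'}\varphi+\varphi\circ\partial ,
\]
where $\mu_{N'}\varphi$ is given by the first formula.

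An \emph{augmentation} is a linear map $\varepsilon\colon BA\to\ff$, supported
on words of length one, such that $\mu_\ff=\varepsilon$ makes $\ff$ a module.
Fix one, and let $A^!=\hom(\ff,\ff)$. In this dga we have
\begin{equation}\label{eq:dual}
d\varphi=\varphi\circ\partial_B+\varepsilon\varphi+\varphi\varepsilon,
\qquad \varepsilon\circ\partial_B=\varepsilon\varepsilon .
\end{equation}
The \emph{co-Borel complex} is $C^-(N)=\hom(\ff,N)$. Composition makes it a
right dg module over $A^!$.

The algebra $A^!$ also acts on $BA\otimes N$ from the right, by
$(w\otimes x)\varphi=\sum\varphi(w')\,w''\otimes x$, and
$\partial(c\varphi)=(\partial c)\varphi+c(\varphi\circ\partial_B)$. By
\eqref{eq:dual}, the map $\partial^+c=\partial c+c\varepsilon$ squares to zero
and satisfies $\partial^+(c\varphi)=(\partial^+c)\varphi+c\,d\varphi$. The dg
module $C^+(N)=(BA\otimes N,\partial^+)$ is the \emph{Borel complex}.

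\subsection{The Tate complex}

Regard $A$ as a left module over itself. For a word $b$ and $x\in N$, define
$R(b)\in\hom(A,A)$ and $Y(b\otimes x)\in\hom(A,N)$ by
\[
R(b)(w,a)=\mu_A(w,a,b),\qquad Y(b\otimes x)(w,a)=\mu_N(w,a,b,x),
\]
except that $R$ is zero on the empty word. Sort the terms of the
\Ainf-relations for the inputs $(w,a,b)$ and $(w,a,b,x)$ by the position of the
inner operation. This gives
\begin{align}
dR(b)&=R(\partial_Bb)+\sum R(b'')R(b'),\label{eq:R}\\
dY(b\otimes x)&=Y(\partial(b\otimes x))+\sum Y(b''\otimes x)R(b').\label{eq:Y}
\end{align}
The \emph{twisted Borel complex} is
$\widetilde C^+(N)=\hom(\ff,A)\otimes BA\otimes N$, with $A^!$ acting on the
first factor and with
\[
\widetilde\partial(\varphi\otimes b\otimes x)=d\varphi\otimes b\otimes x
+\varphi\otimes\partial(b\otimes x)+\sum R(b')\varphi\otimes b''\otimes x .
\]

\begin{prop}\label{prop:norm}
$\widetilde C^+(N)$ is a right dg module over $A^!$, and the norm map
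\[
\nu\colon\widetilde C^+(N)\to C^-(N),\qquad
\nu(\varphi\otimes c)=Y(c)\varphi\quad(c\in BA\otimes N),
\]
is a map of dg modules.
\end{prop}

\begin{proof}
Equation \eqref{eq:R} gives $\widetilde\partial^2=0$, and \eqref{eq:Y} gives
\[
\nu\widetilde\partial(\varphi\otimes c)=Y(c)\,d\varphi+(dY(c))\varphi
=d\nu(\varphi\otimes c).
\]
The action of $A^!$ composes $\varphi$ on the right, so it commutes with
composition by $R(b')$ or $Y(c)$ on the left.
\end{proof}

The \emph{Tate complex} is the dg module $C^\infty(N)=\mathrm{Cone}(\nu)$.

\section{The \texorpdfstring{\Ainf}{A-infinity}-algebra structure on the Morse
complex}\label{sec:Morse}

\subsection{Cubical chains}

A \emph{cube} is a smooth map $\sigma\colon[0,1]^n\to G$. It is
\emph{degenerate} if it is independent of some coordinate. Let $C=C_*(G)$ be the
span of all cubes modulo the degenerate ones, with $\partial\sigma$ the sum of
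the $2n$ facets of $\sigma$. The product $(\sigma\tau)(a,b)=\sigma(a)\tau(b)$
makes $C$ a dga, whose homology is the Pontryagin algebra $H_*(G)$.

Call a set $\Scal$ of cubes \emph{closed} if it is stable under taking facets
and products. It then spans a sub-dga $C_\Scal\subset C$, possibly without unit.
Every countable set of cubes lies in a countable closed set.

\subsection{Transfer to \texorpdfstring{$CM_*(G)$}{CM(G)}}

Let $A=CM_*(G)$. Since $\ff$ is a field, the isomorphism between Morse and
singular homology is induced by a chain homotopy equivalence
$\iota\colon A\to C$. Choose a chain map $\pi\colon C\to A$ and a map
$Q\colon C\to C$ of degree one with $\iota\pi+\mathrm{id}=\partial Q+Q\partial$.

On words of length one, let $\mu_A$ be the Morse differential, $f=\iota$ and
$\lambda=0$. All three maps vanish on the empty word. On longer words, define
recursively
\[
\lambda(w)=\sum f(w')f(w''),\qquad \mu_A(w)=\pi\lambda(w),\qquad
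f(w)=Q\lambda(w).
\]
This is the usual homotopy transfer (\cite{Kad}, \cite[Section~1]{Sei}), whose
proof we recall.

\begin{prop}\label{prop:transfer}
$(A,\mu_A)$ is an augmented \Ainf-algebra, and $f$ is an \Ainf-quasi-isomorphism
to $C$. It takes values in $C_\Scal$ for a countable closed set $\Scal$.
\end{prop}

\begin{proof}
We prove \eqref{eq:morphism} and $\mu_A(\partial_Bw)=0$ by induction on the
length of $w$. Length one is clear. For a longer word, expand
$\partial\lambda(w)$ by the Leibniz rule and apply \eqref{eq:morphism} to the
factors. The triple products cancel by associativity, leaving
$\partial\lambda(w)=\lambda(\partial_Bw)$. Write $\partial_Bw=\mu_A(w)+v$, where
$v$ is a sum of words of length at least two. Then
$\partial\lambda(w)=\lambda(v)$, so
\[
\mu_A(\mu_A(w))=\pi\lambda(v)=\mu_A(v),\qquad
\partial f(w)+\lambda(w)=\iota\pi\lambda(w)+Q\lambda(v)=f(\partial_Bw).
\]
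These are the two identities.

Let $\varepsilon_C\colon C\to\ff$ be the dga map that counts $0$-cubes, and put
$\varepsilon=\varepsilon_C\circ f$. As $f$ has degree $n-1$ on words of length
$n$, the map $\varepsilon$ is supported in length one. It is an augmentation by
\eqref{eq:morphism}. Finally, $BA$ has a countable basis, so only countably many
cubes occur in the values of $f$.
\end{proof}

\section{The \texorpdfstring{\Ainf}{A-infinity}-module structure on the Floer
complex}

\subsection{Geometric setting}

\begin{assumption}\label{ass:setting}\leavevmode
\begin{itemize}
\item[(i)] Area and Maslov index vanish on all loops in the space of paths from
$L_0$ to $L_1$.
\item[(ii)] $M$ is compact or convex at infinity. The Lagrangians are compact,
or cylindrical and disjoint at infinity.
\end{itemize}
\end{assumption}

These are the assumptions of \cite[Section~4.1]{Caz}. They are modelled on
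\cite[Hypothesis~3.1]{HLS2}, which specifies that the almost complex structure
at infinity is $G$-invariant, and we read them in that sense. The invariance is
left implicit in \cite{Caz}, where it is needed to apply the maximum principle
across seams.

For noncompact $M$, what we use of (ii) is the following. The set $L_0\cap L_1$
is compact. There is a smooth proper function $\rho\colon M\to[0,\infty)$ and,
outside a compact set, a $G$-invariant compatible almost complex structure
$J_\infty$, such that the form $\theta=-d\rho\circ J_\infty$ satisfies
\[
d\theta(v,J_\infty v)\geq0,\qquad\theta|_{L_0}=0,\qquad\theta|_{L_1}=0
\]
outside a compact set. By averaging, we take $\rho$ to be $G$-invariant.

A \emph{Floer datum} is a family $(H_t,J_t)_{t\in[0,1]}$ of Hamiltonians and
compatible almost complex structures, equal to $(0,J_\infty)$ outside a compact
set. The complex $CF=CF(L_0,L_1;F)$ of our regular datum $F=(H_t,J_t)$ is
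generated by the chords of $H_t$ from $L_0$ to $L_1$.

If $M$ is compact, let $M_0=M$. Otherwise let $M_0=\{\rho\leq c\}$, where $c$ is
a regular value so large that $\{\rho<c\}$ contains the compact sets above,
including the one for $F$. It then contains all the chords.

To take convex combinations of data, we record $J_t$ as the metric
$\omega(\cdot,J_t\cdot)$. Conversely, any Riemannian metric $m$ determines the
compatible almost complex structure $B(-B^2)^{-1/2}$, where
$\omega=m(B\cdot,\cdot)$. This rule is smooth and $G$-equivariant, and it
recovers $J$ from $\omega(\cdot,J\cdot)$. So we allow data to be families of
pairs (function, metric). These form a convex subset of a vector space on which
$G$ acts linearly by pushforward.

\subsection{Continuation equations}

A \emph{homotopy} is a smooth path $D=(D_s)_{s\in\rr}$ of data which agrees with
$F$ outside $M_0$, and equals a fixed $G$-translate of $F$ near each end of
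$\rr$. A \emph{solution} for $D$ is a map $u\colon\rr\times[0,1]\to M$ of finite
energy, converging to chords at both ends, with
\begin{equation}\label{eq:Floer}
\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0,\qquad
u(s,0)\in L_0,\quad u(s,1)\in L_1 .
\end{equation}
If $u$ is a solution for $D$, then $gu$ is a solution for $gD$.

We quote three facts from non-equivariant Floer theory. They are the ones used
to prove that Floer homology is independent of the datum, with finitely many
parameters added; see \cite{Flo1,Flo2,FHS,Sal} and \cite[Sections~8--9]{Sei}.

\smallskip\noindent\textbf{(F1) Linear theory.}
The linearization of \eqref{eq:Floer} at $u$ is a Fredholm operator
$W^{1,q}\to L^q$, $q>2$, of index $\ind u$. A section annihilating its image is
smooth, and is zero if it vanishes on a nonempty open set. For a family of
homotopies over a manifold $P$, a pair $(p,u)$ of a parameter and a solution has
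\emph{virtual dimension} $\ind u+\dim P$. It is \emph{regular} if the
linearization in both variables is onto. Near a regular pair, the pairs form a
manifold of that dimension. If $p\in\partial P$ and the pair is regular for the
family over $\partial P$, it is a boundary point of this manifold.

\smallskip\noindent\textbf{(F2) Compactness.}
Consider a sequence of homotopies made of a fixed number of smoothly converging
pieces of bounded length, separated by $s$-independent necks whose lengths tend
to infinity. Take solutions in $M_0$ of bounded energy, from which no sphere or
disc bubbles off. Then a subsequence converges to a broken solution. This is a
chain with matching chords, made of one solution for each limiting piece and
finitely many nonconstant Floer strips at the necks and ends. Indices add.

\smallskip\noindent\textbf{(F3) Gluing.}
Take two regular pairs of virtual dimension zero with matching chords, for
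families over $P'$ and $P''$. Concatenate the families with a neck of length
$T$. For each large $T$, the resulting family over $P'\times P''$ has exactly
one pair near the broken solution. It varies continuously with $T$ and converges
to the broken solution. It is given by the implicit function theorem: the error
of the preglued strip tends to zero, while the inverse of the linearization and
the quadratic remainder are bounded uniformly in $T$. Similarly, a regular pair
of virtual dimension zero and a matching Floer strip of index one form the limit
of exactly one end of the one-dimensional space of pairs.

\begin{remark}\label{rem:adjust}
Our families differ from the usual ones in two small ways.

(a) The datum at $-\infty$, or on a neck, will be $h(p)F$ for a smooth map
$h\colon P\to G$. For $p$ near $p_0$, substitute $u=\gamma_p(s)v$, where
\[
\gamma_p(s)=\exp\big(\chi(s)\log(h(p)h(p_0)^{-1})\big)
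\]
and the cutoff $\chi$ drops from $1$ to $0$ at the right-hand edge of that end
or neck. The equation for $v$ has the fixed datum $h(p_0)F$ there, and the same
boundary conditions. It gains a term of order zero, which is compactly supported
in $s$ and vanishes at $p_0$. Such a term does not affect (F1) or (F3).

(b) The concatenated family will be modified, on an interval of bounded length,
by a term that tends to zero in $C^\infty$ as $T\to\infty$. This changes the
error of the preglued strip and the linearization by $o(1)$. So the uniform
bounds in (F3) persist, and so does its conclusion.
\end{remark}

\subsection{The telescoping homotopies}

Fix a smooth nonincreasing function $\beta$ with $\beta(s)=1$ for $s\leq-1$ and
$\beta(s)=0$ for $s\geq0$. Give $[0,\infty]$ the smooth coordinate $1/(1+\ell)$.
Let $\Kcal$ be the space of smooth functions
\[
K\colon[0,\infty]\times\rr\times[0,1]\times M\to\rr
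\]
of $(\ell,s,t,z)$ that vanish when $\ell=0$, when $s\notin[0,1]$, and when
$z\notin M_0$. We write $K_\ell(s)$ for the resulting $t$-dependent Hamiltonian.
Adding it to a datum leaves the metric unchanged.

\begin{defi}
Let $K\in\Kcal$, $g=(g_1,\dots,g_k)\in G^k$ and
$\ell=(\ell_2,\dots,\ell_k)\in[0,\infty)^{k-1}$, with $k\geq1$. Put
\[
\ell_1=\infty,\qquad s_1=0,\qquad s_i=s_{i-1}-\ell_i,\qquad
h_0=e,\qquad h_i=g_1\cdots g_i,
\]
and define
\begin{equation}\label{eq:D}
D_s(g,\ell)=F+\sum_{i=1}^kh_{i-1}
\Big(\beta(s-s_i)(g_iF-F)+K_{\ell_i}(s-s_i)\Big).
\end{equation}
\end{defi}

\begin{lemma}\label{lem:coherent}\leavevmode
\begin{enumerate}
\item $D(g,\ell)$ is a homotopy from $h_kF$ at $-\infty$ to $F$ at $+\infty$.
\item If $\ell_{i+1}=0$, it equals the homotopy obtained by deleting
$\ell_{i+1}$ and replacing $g_i,g_{i+1}$ with $g_ig_{i+1}$.
\item Suppose $\ell_{j+1}\geq2$, where $1\leq j<k$. Let $D'$ and $D''$ be the
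homotopies for $(g_1,\dots,g_j)$ and $(g_{j+1},\dots,g_k)$, with the remaining
gaps. Then
\[
D_s(g,\ell)=\begin{cases}
D'_s&\text{for }s\geq s_{j+1}+1,\\
h_j\big(D''+K_{\ell_{j+1}}-K_\infty\big)_{s-s_{j+1}}&\text{for }s\leq s_j-1.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\beta(s-s_i)$ do not increase with $i$. So, apart from the
Hamiltonians $K$, formula \eqref{eq:D} is a convex combination of
$h_0F,\dots,h_kF$, and hence a datum. Its $i$-th summand is $0$ for
$s\geq s_i+1$, and is $h_iF-h_{i-1}F$ for $s\leq s_i-1$. This gives (1) and (3).
Part (2) follows from $K_0=0$ and
\[
(g_iF-F)+g_i(g_{i+1}F-F)=g_ig_{i+1}F-F.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bounds}
Fix $K$ and $k$. Solutions for $D(g,\ell)$ take values in $M_0$, and send the
interior of the strip to the interior of $M_0$. Their energy is bounded
independently of $(g,\ell)$, and no sphere or disc bubbles off from them.
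\end{lemma}

\begin{proof}
The first claim concerns noncompact $M$. Write $X=X_{H_{s,t}}$. Where
$J_{s,t}=J_\infty$, equation \eqref{eq:Floer} gives
$\partial_s(\rho\circ u)=\theta(\partial_tu-X)$ and
$\partial_t(\rho\circ u)=d\rho(X)-\theta(\partial_su)$. Therefore
\[
\Delta(\rho\circ u)=d\theta(\partial_su,J_\infty\partial_su)
+d\theta(\partial_su,X)-\partial_s(\theta(X))+\partial_t(d\rho(X)).
\]
Where $\rho\circ u>c$ we have $X=0$, so $\rho\circ u$ is subharmonic and
satisfies the Neumann boundary condition. Near the ends it is less than $c$. By
the maximum principle, $r=c-\rho\circ u$ is nonnegative. Since $X$ vanishes to
infinite order along the regular level $\{\rho=c\}$, the same formula gives
$\Delta r\leq \mathrm{const}\cdot r$ near any interior zero of $r$. By the
strong maximum principle, the interior zeros form an open and closed subset of
$\rr\times(0,1)$. It is empty, as $r>0$ near the ends.

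By Assumption~\ref{ass:setting}(i) there is a function $\mathcal A$ on the path
space such that every strip from $x_-$ to $x_+$ has area
$\mathcal A(x_-)-\mathcal A(x_+)$. Our solutions run from $h_kx$ to $y$, where
$x,y$ are among the finitely many chords of $F$. The function
$h\mapsto\mathcal A(hx)$ is continuous on the compact group $G$, so their areas
are bounded. The energy identity gives, in supremum norms,
\[
\int|\partial_su|^2\leq\int u^*\omega+2\|H\|
+\int_\rr\|\partial_sH_{s,\cdot}\|\,ds ,
\]
and by \eqref{eq:D} the last integral is at most
$k(2\|H\|+\|\partial_sK\|)$.

A nonconstant bubble has positive area. Joining it to the constant loop at a
path $u(s,\cdot)$ gives a loop of paths with the same area, contrary to
Assumption~\ref{ass:setting}(i).
\end{proof}

\subsection{Moduli spaces}

Let $\Scal$ be a countable closed set of cubes. For a word
$\us=(\sigma_1,\dots,\sigma_k)$ in $\Scal$ with $k\geq1$, whose cubes have
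dimensions $n_1,\dots,n_k$, let
\[
P_{\us}=[0,1]^{n_1}\times\dots\times[0,1]^{n_k}\times[0,\infty)^{k-1}.
\]
A point $p=(a_1,\dots,a_k,\ell)$ determines the homotopy $D(g,\ell)$ with
$g_i=\sigma_i(a_i)$.

Each facet of $P_{\us}$ is again a space $P_{\us'}$. The word $\us'$ is obtained
by replacing some $\sigma_i$ with one of its facets, or some
$\sigma_i,\sigma_{i+1}$ with $\sigma_i\sigma_{i+1}$. It is a word in $\Scal$,
and the two families of homotopies agree by Lemma~\ref{lem:coherent}(2). By
iteration, the same holds for faces of any codimension.

\begin{defi}
For chords $x,y$ of $F$, let $\Mcal(\us;x,y)_d$ be the space of pairs $(p,u)$ of
virtual dimension $d$, where $p\in P_{\us}$ and $u$ is a solution for the
corresponding homotopy, from $h_kx$ to $y$. For the empty word, let it be the
space of nonconstant Floer strips of $F$ from $x$ to $y$ of index $d+1$, modulo
translation.
\end{defi}

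\begin{prop}\label{prop:regular}
There is $K\in\Kcal$ such that, for every nonempty word $\us$ in $\Scal$, all
pairs over the interior of $P_{\us}$ are regular.
\end{prop}

\begin{proof}
Choose a separable Banach space continuously and densely included in $\Kcal$,
such as a $C_\varepsilon$-space of Floer \cite{Flo2}, and let $K$ vary in it.
There are countably many triples $(\us,x,y)$. By the Sard--Smale theorem, it
suffices to show that at every solution $(K,p,u)$ the linearization of
\eqref{eq:Floer} in $(K,u)$ is onto.

Its image is closed by (F1). Let $\eta$ annihilate it. By density, $\eta$
annihilates the variation produced by any $K'\in\Kcal$. The gaps
$\ell_2,\dots,\ell_k$ of $p$ are finite, so we may take $K'$ to vanish at these
values of $\ell$ and prescribe $K'_\infty$ freely. Then only the first summand
of \eqref{eq:D} varies, and
\[
\int_{[0,1]^2}\big\langle\eta,\,J_{s,t}X_{K'_\infty(s,t)}(u)\big\rangle
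\,ds\,dt=0 .
\]
For $(s_0,t_0)\in(0,1)^2$, the point $u(s_0,t_0)$ is interior to $M_0$ by
Lemma~\ref{lem:bounds}. So $X_{K'_\infty(s_0,t_0)}$ can take any value at that
point. Multiplying $K'_\infty$ by bump functions of $(s,t)$ shows that
$\eta(s_0,t_0)=0$. Thus $\eta$ vanishes on $(0,1)^2$, and $\eta=0$ by (F1).
\end{proof}

Fix such a $K$.

\begin{prop}\label{prop:boundary}
Let $\us$ be a word in $\Scal$ of length $k\geq1$. Then $\Mcal(\us;x,y)_0$ is
finite, and it is empty if some $\sigma_i$ is degenerate. The space
$\Mcal(\us;x,y)_1$ compactifies to a $1$-manifold whose boundary is the disjoint
union of
\begin{equation}\label{eq:facets}
\coprod_{P_{\us'}\text{ facet of }P_{\us}}\Mcal(\us';x,y)_0
\end{equation}
and
\begin{equation}\label{eq:broken}
\coprod_{j=0}^k\ \coprod_z\ \Mcal(\sigma_1,\dots,\sigma_j;z,y)_0\times
\Mcal(\sigma_{j+1},\dots,\sigma_k;x,z)_0 ,
\end{equation}
where $z$ runs over the chords of $F$.
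\end{prop}

\begin{proof}
Suppose that a pair of virtual dimension $d$ lies over the interior of a face of
codimension $m$. For that face it is regular, of virtual dimension $d-m$. Hence
$d\geq m\geq0$. By (F1), the space with $d=0$ is discrete, and the space with
$d=1$ is a $1$-manifold with boundary \eqref{eq:facets}.

Take a sequence in $\Mcal(\us;x,y)_d$. After passing to a subsequence, the cube
coordinates converge and each gap converges in $[0,\infty]$. The gaps that tend
to infinity cut $\us$ into consecutive subwords. By
Lemma~\ref{lem:coherent}(3), the homotopies split into translates of the
homotopies of these subwords, because $K_\ell\to K_\infty$. By
Lemma~\ref{lem:bounds} and (F2), a further subsequence converges to a broken
solution. Each of its components is a translate, by some $h_j$, of an element of
the moduli space of a subword. Floer strips correspond to empty subwords.

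Let the components have virtual dimensions $d_1,\dots,d_n\geq0$. Each infinite
gap removes one parameter, and each Floer strip is taken modulo translation.
Since indices add,
\[
d=d_1+\dots+d_n+n-1 .
\]
If $d=0$, then $n=1$, so the moduli space is compact and hence finite. If $d=1$,
the limit is unbroken or belongs to \eqref{eq:broken}. Conversely, each element
of \eqref{eq:broken} is the limit of exactly one end, by
Lemma~\ref{lem:coherent}(3), (F3) and Remark~\ref{rem:adjust}.

Finally, suppose that $\sigma_i$ is independent of some coordinate. Varying that
coordinate preserves $\Mcal(\us;x,y)_0$, so this finite set is empty.
\end{proof}

\subsection{Proof of the theorems}

\begin{prop}\label{prop:module}
The operations
\[
\mu(\sigma_1,\dots,\sigma_k,x)=\sum_y\#\Mcal(\sigma_1,\dots,\sigma_k;x,y)_0\;y,
\qquad k\geq0,
\]
make $CF$ a left \Ainf-module over the dga $C_\Scal$.
\end{prop}

\begin{proof}
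They vanish on degenerate cubes, so they extend multilinearly to $C_\Scal$. For
$k=0$ we get the Floer differential, which squares to zero. For $k\geq1$, count
the boundary points in Proposition~\ref{prop:boundary} modulo $2$:
\begin{multline*}
\sum_{i=1}^k\mu(\sigma_1,\dots,\partial\sigma_i,\dots,\sigma_k,x)
+\sum_{i=1}^{k-1}\mu(\sigma_1,\dots,\sigma_i\sigma_{i+1},\dots,\sigma_k,x)\\
+\sum_{j=0}^k\mu\big(\sigma_1,\dots,\sigma_j,
\mu(\sigma_{j+1},\dots,\sigma_k,x)\big)=0 .
\end{multline*}
This is the module relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) is Proposition~\ref{prop:transfer}. Apply
Proposition~\ref{prop:module} to the set $\Scal$ found there, and pull back
along $f$ by \eqref{eq:pullback}. This makes $CF$ an \Ainf-module over
$CM_*(G)$, with the Floer differential.

It remains to identify the action of $H_0(G)$. Let $\kappa_g$ be the map on
$HF(L_0,L_1)$ given by $x\mapsto gx$ followed by continuation from $gF$ to $F$.
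By the usual invariance of continuation maps, it does not depend on the
homotopy, and $\kappa_e=\mathrm{id}$. For a $0$-cube $g\in\Scal$, the map
$\mu(g,\cdot)$ induces $\kappa_g$ by definition. Applying
Proposition~\ref{prop:module} to a countable closed set containing a path from
$g$ to $g'$ gives $\kappa_g=\kappa_{g'}$. So $g\mapsto\kappa_g$ extends linearly
to $H_0(G)$. By \eqref{eq:pullback}, a Morse $0$-cycle $a$ acts by
$\mu(\iota(a),\cdot)$, which induces $\kappa_g$ when $[\iota(a)]=[g]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}]
Apply Section~\ref{sec:alg} to $A=CM_*(G)$, with the augmentation of
Proposition~\ref{prop:transfer}, and to $N=CF$. The four complexes are $C^+(N)$,
$C^-(N)$, $\widetilde C^+(N)$ and $C^\infty(N)$. They are left dg modules over
$A_G=(A^!)^{\mathrm{op}}$. The short exact sequence is that of the cone of the
dg module map $\nu$ in Proposition~\ref{prop:norm}.
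\end{proof}

\end{document}
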